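\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Sm}{\mathcal{C}^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Toric orbifolds with parallel facets]{Equivariant inverse spectral theory in the presence of parallel facets}
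\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dryden, Guillemin and Sena-Dias showed that the equivariant spectrum of a toric K\"ahler metric determines the moment polytope of a generic toric orbifold up to sign and translation. Their hypothesis forbids parallel facets, and so excludes open families of toric manifolds. We prove that in every dimension the equivariant spectrum determines the moment polytope of a toric manifold up to translation and finitely many choices, with no genericity assumption on the polytope or the metric. The same holds for toric orbifolds with isolated singularities and for all toric $4$-orbifolds. For toric $4$-manifolds we hear the length of every side. Consequently a generic Delzant polygon with any prescribed normal fan is determined up to sign and translation. The proofs continue the equivariant spectrum analytically in the weight.
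\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\orb^{2n}$ be a compact connected symplectic toric orbifold with a fixed $\bbT^n$-action and a toric K\"ahler metric. The torus acts on each eigenspace of the Laplacian. The eigenvalues, together with the weights of these representations and their multiplicities, form the \emph{equivariant spectrum}. Abreu \cite{Ab2} asked whether the ordinary spectrum of a toric manifold determines its moment polytope, and Dryden, Guillemin and Sena-Dias \cite{dgs1,dgs2} took up the equivariant version.

\begin{question}\label{q:main}
To what extent does the equivariant spectrum determine the moment polytope?
\end{question}

The main theorem of \cite{dgs2} says that the polytope is determined up to sign and translation if it is generic. Here generic means that no two facets are parallel and that no proper subfamily of the facets satisfies Minkowski's closing condition. Under the same hypothesis, large weights suffice to recover the unlabeled polytope \cite{dgs3}. The papers \cite{dms,rs} recover certain metrics on $S^2$ and $\mathbb{CP}^n$.

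For manifolds, parallel facets cannot be perturbed away. The leading heat invariant then gives only the sum of the volumes of two parallel facets. For a polygon with $r$ pairs of parallel sides, these sums and the area leave in general $r-3$ free parameters. Accordingly, the results of \cite{dgs1} on the scalar Laplacian concern generic Delzant polygons with at most three such pairs, and they also use the spectrum of the real locus. As far as we know, it has been open even in dimension four whether infinitely many Delzant polytopes, no two of them translates, can share an equivariant spectrum. We show that they cannot.

For a facet $F_a$ of the polytope, let $u_a$ be the primitive inward normal multiplied by the label of $F_a$.

\begin{defn}\label{def:adm}
An edge is \emph{saturated} if every $u_b$ orthogonal to it is an integer combination of the vectors $u_a$ of the facets containing it. The orbifold is \emph{admissible} if, whenever $u_b=-u_a$, all edges of $F_a$ are saturated.
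\end{defn}

All toric manifolds are admissible. So are all toric orbifolds with isolated singularities, all toric $4$-orbifolds, and all toric orbifolds without parallel facets (see \S\ref{sec:back}). The last class contains the generic orbifolds of \cite{dgs2}.

\begin{thm}\label{thm:main}
Consider the toric K\"ahler orbifolds with a given equivariant spectrum.
\begin{enumerate}
\item They have only finitely many labeled normal fans.
\item The admissible ones have only finitely many labeled moment polytopes up to translation, and hence only finitely many equivariant symplectomorphism types.
\end{enumerate}
In particular, the equivariant spectrum of an arbitrary toric K\"ahler manifold determines its Delzant polytope up to translation and finitely many choices.
\end{thm}

In this generality the number of choices can exceed two. Composing the action with inversion replaces the polytope $P$ by $-P$ and, by complex conjugation, preserves the equivariant spectrum. In a Riemannian product this can be done factor by factor, so $(\mathbb{CP}^2)^p$ yields $2^p$ polytopes. In dimension four, however, we obtain the two choices of \cite{dgs2} with any number of parallel sides.

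\begin{thm}\label{thm:four}
Among toric K\"ahler $4$-manifolds, the equivariant spectrum determines the directions of the sides of the Delzant polygon $P$ and, for each direction, the number and the individual lengths of the sides with that direction. If there are $r$ directions, at most $2^{r-2}$ polygons are possible up to translation. For every normal fan, if the side lengths of $P$ avoid finitely many proper linear subspaces of the space of possible side lengths, then only $P$ and $-P$ are possible, whatever the metric.
\end{thm}

We do not prove finiteness of the polytopes for non-admissible orbifolds. For $n\geq3$ we obtain neither an explicit bound in Theorem \ref{thm:main} nor generic uniqueness for manifolds.

Our main tool is the continuation of the Laplacian on functions of weight $k$ to all $k\in\bbC^n$. There is one continuation for each chamber of the hyperplanes $k\cdot u_a=0$, and the equivariant spectrum determines the spectra of all of them (Theorem \ref{thm:cont}). At suitable $k$, an alternating sum of these spectra is the spectrum of a family of ordinary differential operators on the edges (Theorem \ref{thm:faces}). For a saturated edge the operator can be arranged to be of Sturm--Liouville type. Any infinite set of its eigenvalues, viewed as functions of the weight, then determines the length of the edge. This is what separates parallel edges.

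Several ingredients have well-known origins. Complexifying an angular momentum goes back to Regge \cite{Regge}, and its use together with uniqueness theorems such as Carlson's is standard in inverse scattering \cite{Ramm,DN}. The continued operators are of the Kimura type studied in \cite{EM}, although we need negative and complex weights at the boundary. The appearance of boundary operators when indicial roots differ by an integer is familiar from \cite{GZ}. The alternating sum is the polarity valuation on cones \cite{Bar}, and it selects faces by the same rule as the Jeffrey--Kirwan residue \cite{JK}. Weyl laws with large weights were applied to $S^2$ in \cite{dgs3,dms}.

After the preliminaries of \S\ref{sec:back}, we construct the continuation in \S\ref{sec:complex} and the operators on faces in \S\ref{sec:faces}. Edges are analyzed in \S\ref{sec:edges}. Theorem \ref{thm:main} is proved in \S\ref{sec:main} and Theorem \ref{thm:four} in \S\ref{sec:four}.

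\section{Background on toric orbifolds and their Laplacians}\label{sec:back}

By \cite{LT}, a toric orbifold is determined by its labeled polytope. This is a simple polytope
\[
P=\{x\in\bbR^n:\ \ell_a(x)=x\cdot u_a-c_a\geq0,\ a=1,\dots,d\},\qquad u_a=m_av_a,
\]
where $v_a\in\bbZ^n$ is primitive and the positive integer $m_a$ is the label of $F_a=P\cap\{\ell_a=0\}$. We write $F_T=\bigcap_{a\in T}F_a$. The \emph{labeled normal fan} consists of the vectors $u_a$ and the list of sets $T$ with $F_T\neq\emptyset$.

Over the relative interior of $F_T$, the orbifold isotropy group is the quotient of $\bbZ^n\cap\operatorname{Span}_\bbR\{u_a\}_{a\in T}$ by $\operatorname{Span}_\bbZ\{u_a\}_{a\in T}$. An edge whose interior lies under regular points is therefore saturated, so orbifolds with at most isolated singularities are admissible. If $n=2$ and $u_b=-u_a$, the only normals orthogonal to $F_a$ are $\pm u_a$. Thus all toric $4$-orbifolds are admissible.

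We use the description of toric K\"ahler metrics in \cite{Ab1} and \cite[Proposition 1]{ACGT}. In action-angle coordinates $(x,\theta)$ the metric is $\sum G_{ij}dx_idx_j+\sum H_{ij}d\theta_id\theta_j$, where $H=G^{-1}$ and
\begin{equation}\label{eqn:G}
G-\sum_a\frac{u_a\otimes u_a}{2\ell_a}\quad\text{is smooth on }P.
\end{equation}
The matrix $H$ is smooth on $P$, and on $F_a$ it satisfies $Hu_a=0$ and $\nabla(H(u_a,u_a))=2u_a$. Hence $X_a=Hu_a/\ell_a$ is a smooth vector field on $P$, and
\begin{equation}\label{eqn:X}
X_a\cdot u_b=2\delta_{ab}\quad\text{on }F_b.
\end{equation}

Near the orbit over a point lying on exactly $r$ facets, $\orb$ is a finite quotient of an open subset of $\bbC^r\times\bbR^{n-r}\times\bbT^{n-r}$, with $\ell_a=|z_a|^2/2$ for those facets. The smooth functions of weight $k\in\bbZ^n$ are the functions
\[
e^{ik\cdot\theta}f(x)\prod_a\ell_a^{|k\cdot u_a|/2},\qquad f\in\Sm(P).
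\]
The volume form is $dx\,d\theta$, and the Laplacian acts on the coefficient of $e^{ik\cdot\theta}$ by
\[
\Delta_k=-\dv H\nabla+G(k,k).
\]
This expression makes sense for all $k\in\bbC^n$, with $G$ extended bilinearly.

Given $\ep\in\{\pm1\}^d$ and $k\in\bbC^n$, define the \emph{exponents} $\nu_a=\ep_a\,k\cdot u_a$ and put $\rho=\prod_a\ell_a^{\nu_a/2}$. A direct computation gives
\begin{equation}\label{eqn:K}
\begin{aligned}
K_\ep(k)&:=\rho^{-1}\Delta_k\,\rho=\Delta_0-\sum_a\nu_aX_a+W,\\
W&=G(k,k)-\frac12\sum_a\nu_a\dv X_a-\frac14\sum_{a,b}\nu_a\nu_b\frac{X_a\cdot u_b}{\ell_b}.
\end{aligned}
\end{equation}
The poles of $W$ cancel by \eqref{eqn:G} and \eqref{eqn:X}. So $K_\ep(k)$ acts on $\Sm(P)$ and is polynomial in $k$.

We call the hyperplanes $u_a^\perp$ \emph{walls}. A point $\kappa\in\bbR^n$ off the walls has a \emph{sign vector} $\ep_a=\sgn(\kappa\cdot u_a)$. If $k\in\bbZ^n$ has sign vector $\ep$, then $K_\ep(k)$ is the Laplacian on smooth functions of weight $k$.

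Finally we need some linear algebra. Call an operator $K$ on a complex vector space \emph{split} if for each $\lambda\in\bbC$ the space is a sum $N_\lambda\oplus R_\lambda$ of invariant subspaces, with $N_\lambda$ finite-dimensional, $K-\lambda$ nilpotent on $N_\lambda$, and $K-\lambda$ bijective on $R_\lambda$. Then $N_\lambda=\bigcup_p\ker(K-\lambda)^p$ and $R_\lambda=\bigcap_p\operatorname{im}(K-\lambda)^p$. We write $\Spec K$ for the multiplicity function $\lambda\mapsto\dim N_\lambda$, so that spectra can be added and subtracted.

\begin{lemma}\label{lem:split}
Let $K$ be split on $E$.
\begin{enumerate}
\item If $K$ is split on invariant subspaces $E'$ and $E''$, then it is split on $E'+E''$ and on $E/E'$. Its spectrum on $E$ is the sum of its spectra on $E'$ and $E/E'$.
\item If $E$ is dense in a Hilbert space and $K$ has a self-adjoint extension $A$, then $\ker(A-\lambda)=N_\lambda$ for all $\lambda$.
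\end{enumerate}
\end{lemma}

\begin{proof}
The formulas for the summands show that $N'_\lambda,N''_\lambda\subset N_\lambda$ and $R'_\lambda,R''_\lambda\subset R_\lambda$. Taking sums or quotients of the summands proves (1). In (2), symmetry gives $N_\lambda\subset\ker(A-\lambda)$, and this kernel is orthogonal to $(A-\lambda)R_\lambda=R_\lambda$. An element of the kernel orthogonal to $N_\lambda$ is thus orthogonal to $E$, and vanishes.
\end{proof}

\section{The equivariant spectrum at complex weights}\label{sec:complex}

On $\orb$ the vector fields $X_a$ are singular, and they have the same strength as the Laplacian. They nevertheless become small perturbations on Sobolev spaces of high order. Let $\cH^s$ be the space of invariant functions in the Sobolev space $H^{2s}(\orb)$, with norm $\|f\|_s=\|(1+\Delta_0)^sf\|_{L^2}$. The intersection of these spaces is $\Sm(P)$.

\begin{lemma}\label{lem:small}
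There is a constant $C_0$ such that for every integer $s\geq1$ there is a constant $C_s$ with
\[
\|X_af\|_s\leq\frac{C_0}{s}\|f\|_{s+1}+C_s\|f\|_s,\qquad f\in\Sm(P).
\]
\end{lemma}

\begin{proof}
Work in a chart as in \S\ref{sec:back}, centered over a point that lies on $F_1,\dots,F_r$. Invariant functions are functions of $(z,x')\in\bbC^r\times\bbR^{n-r}$ that are radial in each $z_i$. By \eqref{eqn:G}, we may choose the affine coordinates $x'$ so that the principal part of $\Delta_0$ at the center is the Euclidean Laplacian $\Delta_E$.

Let $f$ be supported in the chart and put $f_i=\partial f/\partial\ell_i$, so that $\nabla_{z_i}f=z_if_i$. Take Fourier transforms, and let $q$ be the squared length of the variable dual to $z_i$. We get $2\partial_q\hat f_i=\hat f$, that is, $\hat f_i=-\frac12\int_q^\infty\hat f\,dq$. With the other variables fixed, Lebesgue measure is $\pi\,dq$ and the symbol $w$ of $\Delta_E$ is $q$ plus a nonnegative constant. Hardy's inequality
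\[
\int_0^\infty w^{2s}\Big|\int_w^\infty\varphi\Big|^2dw\leq\Big(\frac{2}{2s+1}\Big)^2\int_0^\infty w^{2s+2}|\varphi|^2dw
\]
therefore gives
\begin{equation}\label{eqn:hardy}
\|\Delta_E^sf_i\|_{L^2}\leq\frac1{2s+1}\|\Delta_E^{s+1}f\|_{L^2},\qquad s\geq0.
\end{equation}
In the chart, $X_af$ is $\sum_i(X_a\cdot u_i)f_i$ plus first derivatives in $x'$ with smooth coefficients. In particular $X_a:\cH^{s+1}\to\cH^s$ is bounded for all $s\geq0$.

Now fix $s\geq1$. Call a term negligible if for every $\delta>0$ it is at most $\delta\|f\|_{s+1}+C_\delta\|f\|_s$. By interpolation, the $H^{2s+1}$ norm of $f$ and the $H^{2s-1}$ norms of $f_i$ and $X_af$ are negligible.

Shrink the chart, depending on $s$, and freeze coefficients. There is then $c>0$ such that, for $j=s,s+1$ and $\varphi$ supported in the chart, each of $\|\varphi\|_j$ and $c\|\Delta_E^j\varphi\|_{L^2}$ is at most twice the other plus $O(\|\varphi\|_{H^{2j-1}})$. By \eqref{eqn:hardy} and the Leibniz rule,
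\[
\|X_af\|_s\leq\frac{4n\max_b\sup_P|X_a\cdot u_b|}{2s+1}\,\|f\|_{s+1}+\text{negligible terms}.
\]

To globalize, choose $\chi_p\in\Sm(P)$ supported in such charts, with $\sum\chi_p^2=1$. The quantities $\|\varphi\|_j$ and $(\sum_p\|\chi_p\varphi\|_j^2)^{1/2}$ differ by $O(\|\varphi\|_{H^{2j-1}})$, and $[X_a,\chi_p]$ is multiplication by a smooth function. So the last inequality holds for all $f$, with the same leading constant.
\end{proof}

\begin{prop}\label{prop:family}
Each $K_\ep(k)$ is split on $\Sm(P)$. For every ball in $\bbC^n$ there are $s$ and $\mu$ such that $(K_\ep(k)+\mu)^{-1}$ is holomorphic on the ball, with values in the Schatten class of exponent $n+1$ on $\cH^s$. The eigenvalues of $K_\ep(k)$ on $\cH^s$, with algebraic multiplicities, are given by $\Spec K_\ep(k)$.
\end{prop}

\begin{proof}
Write $K=K_\ep(k)$, with domain $\cH^{s+1}$. By Lemma \ref{lem:small}, for every sufficiently large $s$ and all $\mu\geq\mu(s)$, the operator $B=(K-\Delta_0)(\Delta_0+\mu)^{-1}$ has norm at most $\frac12$ on $\cH^s$ throughout the ball. So $(K+\mu)^{-1}=(\Delta_0+\mu)^{-1}(1+B)^{-1}$. The first factor lies in the stated Schatten class by Weyl's law on $\orb$.

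Suppose that $f\in\cH^{s+1}$ and that $(K-\lambda)f$ is smooth. Then $(K+\mu)f\in\cH^{s+1}$, and taking $\mu\geq\max(\mu(s),\mu(s+1))$ gives $f\in\cH^{s+2}$. By induction $f$ is smooth. Hence the Riesz projection at $\lambda$ has range in $\Sm(P)$, and $K-\lambda$ is bijective on the smooth functions in its kernel.
\end{proof}

In particular, the number of eigenvalues of $K_\ep(k)$ in a disc is locally constant in $k$ as long as none lies on the boundary. From now on, \emph{isospectral} means having the same equivariant spectrum, and primes refer to a second orbifold $\orb'$.

\begin{thm}\label{thm:cont}
Let $\orb$ and $\orb'$ be isospectral. Let $\kappa\in\bbR^n$ be off the walls of both, with sign vectors $\ep$ and $\ep'$. Then $\Spec K_\ep(k)=\Spec K'_{\ep'}(k)$ for all $k\in\bbC^n$.
\end{thm}

\begin{proof}
We use twice the fact that nonzero numbers $w_j$ with $\sum|w_j|^{n+1}<\infty$ are determined by their power sums of orders $N>n$. Indeed, these sums are the Taylor coefficients of the meromorphic function $\sum_j(zw_j)^{n+1}/(1-zw_j)$.

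Let $C$ be the open cone of points with sign vectors $\ep$ and $\ep'$. Take $k_0\in C\cap\bbZ^n$ and put $V=G(k_0,k_0)$, which is comparable to $\sum_a1/\ell_a$. For $\zeta>0$ let $A_\zeta$ be the Friedrichs extension in $L^2(P)$ of $\Delta_{\zeta k_0}=\Delta_0+\zeta^2V$, defined initially on functions with compact support in the interior.

We claim that $\rho\,\Sm(P)$ lies in the domain of $A_\zeta$, where $\rho$ corresponds to $\ep$ and $\zeta k_0$. The exponents are positive, so $V\rho^2$ is integrable, and $H(\nabla\rho,\nabla\rho)=O(V\rho^2)$. Cutoffs $\chi_\delta=\prod_a\chi(\ell_a/\delta)$ that remove a neighborhood of the boundary satisfy $H(\nabla\chi_\delta,\nabla\chi_\delta)=O(V)$ uniformly in $\delta$. By dominated convergence, $\rho f$ lies in the form domain. Since $\Delta_{\zeta k_0}(\rho f)=\rho K_\ep(\zeta k_0)f\in L^2$, the claim follows. By Lemma \ref{lem:split}, the eigenvalues of $A_\zeta$ are given by $\Spec K_\ep(\zeta k_0)$. When $\zeta$ is an integer, $A_\zeta$ is the Laplacian on functions of weight $\zeta k_0$.

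The operator $B=A_1^{-1/2}VA_1^{-1/2}$, defined by quadratic forms, satisfies $0\leq B\leq1$, and
\[
A_\zeta^{-1}=A_1^{-1/2}(1-B+\zeta^2B)^{-1}A_1^{-1/2}.
\]
The right side is holomorphic for $\operatorname{Re}\zeta>0$. For $0\leq b\leq1$ and $\operatorname{Re}\zeta\geq1$ we have
\[
|1-b+\zeta^2b|\geq|\zeta|\operatorname{Re}\big((1-b)\zeta^{-1}+b\zeta\big)\geq|\zeta|^{-1}.
\]
Thus for $N>n$ the function $\Tr A_\zeta^{-N}$ is holomorphic for $\operatorname{Re}\zeta>0$ and is $O(|\zeta|^N)$ for $\operatorname{Re}\zeta\geq1$. By Carlson's theorem such a function is determined by its values at the positive integers. It is therefore the same for $\orb$ and $\orb'$. This proves the theorem for $k=\zeta k_0$ with $\zeta>0$.

These points are dense in $C$. On any ball about $0$ in $\bbC^n$, for large $\mu$ and all $N>n$, the functions $\Tr(K_\ep(k)+\mu)^{-N}$ and $\Tr(K'_{\ep'}(k)+\mu)^{-N}$ are holomorphic. By Lidskii's theorem they are power sums of eigenvalues. They agree on an open subset of $\bbR^n$, hence on the ball, and so do the spectra.
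\end{proof}

\section{Spectra attached to faces}\label{sec:faces}

Let $e$ be either $0$ or a nonzero vector parallel to an edge, and put $\cA=\{a:e\cdot u_a=0\}$. Fix $\kappa$ off the walls, and set
\[
\sigma_a=\sgn(\kappa\cdot u_a)\quad(a\in\cA),\qquad\sigma_a=\sgn(e\cdot u_a)\quad(a\notin\cA).
\]
We consider $k\in\bbR^n$ such that
\begin{equation}\label{eqn:res}
q_a:=\sigma_a\,k\cdot u_a\ \text{ is a nonnegative integer for every }a\in\cA.
\end{equation}
For $T\subset\cA$, let $\ep(T)$ be obtained from $\sigma$ by reversing the signs indexed by $T$. The definition \eqref{eqn:K} gives
\begin{equation}\label{eqn:inter}
K_{\ep(T)}(k)(\ell_a^{q_a}f)=\ell_a^{q_a}K_{\ep(T\setminus\{a\})}(k)f,\qquad a\in T.
\end{equation}
Let $\fI_T\subset\Sm(P)$ be the ideal generated by the $\ell_a^{q_a}$ with $a\in T$, so that $\fI_\emptyset=0$. By \eqref{eqn:inter} and Lemma \ref{lem:split}, $K_{\ep(T)}(k)$ induces a split operator $K_T(k)$ on $\Sm(P)/\fI_T$.

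This quotient is zero if $F_T=\emptyset$ or if $q_a=0$ for some $a\in T$. Otherwise, by Taylor's formula and a partition of unity, $f$ lies in $\fI_T$ exactly when its Taylor expansion along $F_T$ in the variables $(\ell_a)_{a\in T}$ contains no monomial $\ell^\alpha$ with all $\alpha_a<q_a$. It suffices to test this on the relative interior of $F_T$. Consequently multiplication by $\ell_b$ is injective on the quotient for $b\notin T$.

\begin{lemma}\label{lem:sum}
For $S\subset\cA$ we have $\Spec K_{\ep(S)}(k)=\sum_{T\subset S}\Spec K_T(k)$.
\end{lemma}

\begin{proof}
For $T\subset S$ put $p_T=\prod_{a\in S\setminus T}\ell_a^{q_a}$ and $E_T=p_T\Sm(P)$. By \eqref{eqn:inter}, $K_{\ep(S)}(k)$ preserves $E_T$ and is conjugate there to $K_{\ep(T)}(k)$. List the subsets of $S$ in order of nondecreasing size, and filter $\Sm(P)=E_S$ by the partial sums of the $E_T$.

Let $E_{<T}$ be the sum of the spaces preceding $E_T$. It contains $p_T\fI_T$. It is contained in $\fI_T$, because every earlier subset omits an element of $T$. Multiplication by $p_T$ is injective modulo $\fI_T$, so $E_T\cap E_{<T}=p_T\fI_T$. The successive quotients thus carry the operators $K_T(k)$, and Lemma \ref{lem:split} applies.
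\end{proof}

We cannot simply invert this formula, since not every $\ep(S)$ is a sign vector. The next theorem extracts a sum with positive coefficients. Call $\xi\in e^\perp$ \emph{generic} if it lies in no proper subspace of $e^\perp$ spanned by vectors $u_a$. For such $\xi$ define
\[
\cS_\xi(k)=\sum_T\Spec K_T(k),
\]
where the sum runs over the $T\subset\cA$ such that $F_T\neq\emptyset$ and $\xi$ lies in the cone spanned by $\{\sigma_au_a\}_{a\in T}$. The faces $F_T$ that occur are vertices if $e=0$, and edges parallel to $e$ otherwise.

\begin{thm}\label{thm:faces}
The function $\cS_\xi(k)$ is a linear combination of the functions $\Spec K_\ep(k)$, with coefficients independent of $k$. If $\orb$ and $\orb'$ are isospectral and $e,\kappa,k,\xi$ satisfy the conditions above for both, then $\cS_\xi(k)=\cS'_\xi(k)$.
\end{thm}

\begin{proof}
For $\eta\in\bbR^n$ let $S(\eta)=\{a\in\cA:\sigma_a\,\eta\cdot u_a\geq0\}$. Then $\ep(S(\eta))$ is the sign vector of $Re-\eta-\delta\kappa$ for large $R$ and small $\delta>0$. Fix $\lambda$, and let $\Phi(\eta)$ be its multiplicity in $\Spec K_{\ep(S(\eta))}(k)$. By Theorem \ref{thm:cont}, the function $\Phi$ is the same for $\orb$ and $\orb'$. By Lemma \ref{lem:sum},
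\[
\Phi=\sum_{T\subset\cA}\Spec K_T(k)(\lambda)\,\mathbf 1_{C_T},\qquad C_T=\{\eta:\sigma_a\,\eta\cdot u_a\geq0\text{ for all }a\in T\}.
\]
On the span of the indicator functions of closed convex polyhedra there is a linear functional $\chi$, the Euler characteristic, which equals $1$ on the indicator of each nonempty polyhedron \cite[Chapter I]{Bar}. By Farkas' lemma, $C_T$ misses the hyperplane $Y=\{\eta\cdot\xi=-1\}$ exactly when $\xi$ lies in the cone spanned by $\{\sigma_au_a\}_{a\in T}$. Hence
\[
\cS_\xi(k)(\lambda)=\chi(\Phi)-\chi(\Phi\,\mathbf 1_Y).
\]
This proves the second assertion. The first follows by expanding $\Phi$ in the indicator functions of the sets $\{\eta:S(\eta)=S\}$, which do not depend on $k$.
\end{proof}

\section{Eigenvalue asymptotics on an edge}\label{sec:edges}

Now let $e\neq0$ and let $k_0$ satisfy \eqref{eqn:res}. Then so does $k(\tau)=k_0+\tau e$, with the same $q_a$. Choose $\tau_0$ such that $\sigma_a\,k(\tau)\cdot u_a>1$ for all $a\notin\cA$ and $\tau>\tau_0$. This choice depends only on $k_0$, $e$ and the $u_a$.

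Let $F_T=\{x_0+te:0\leq t\leq l\}$ be an edge. Apart from those containing it, the only facets that meet it are a facet $F_{b_0}$ at $t=0$ and a facet $F_{b_1}$ at $t=l$. Write $\nu_0,\nu_1$ for their exponents in $K_{\ep(T)}(k(\tau))$, and put
\[
\gamma(\tau)=\tfrac12(\nu_0+\nu_1+1).
\]
This is an affine function of $\tau$ with slope $\frac12(|e\cdot u_{b_0}|+|e\cdot u_{b_1}|)>0$.

On the edge $H=h(t)\,e\otimes e$ for a smooth function $h$. By \eqref{eqn:G}, $Ge$ is smooth near the interior of the edge, so $HGe=e$ gives $h\,G(e,e)=1$ there. Thus $h>0$ on $(0,l)$. By \eqref{eqn:X}, $h$ vanishes at the endpoints, with
\begin{equation}\label{eqn:h}
h'(0)\,e\cdot u_{b_0}=h'(l)\,e\cdot u_{b_1}=2.
\end{equation}
Let $y=\int_0^th^{-1/2}dt\in[0,L]$ be the Riemannian arc length. Near $y=0$, the variable $t$ is a smooth function of $y^2$ with nonzero derivative, and similarly at the other end.

\begin{lemma}\label{lem:scalar}
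Suppose $q_a=1$ for all $a\in T$. For $\tau>\tau_0$ the spectrum of $K_T(k(\tau))$ consists of simple real eigenvalues $\lambda_0(\tau)<\lambda_1(\tau)<\cdots$, which are real analytic in $\tau$. Moreover:
\begin{enumerate}
\item for fixed $\tau$, $\sqrt{\lambda_j(\tau)}=\frac\pi L(j+\gamma(\tau))+o(1)$ as $j\to\infty$;
\item for $c>0$ the limit $\cI(c)=\lim_{R\to\infty}R^{-1}\#\{j:\lambda_j(cR)\leq R^2\}$ exists, and $\int_0^\infty\cI(c)\,dc=l/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\Sm(P)/\fI_T=\Sm[0,l]$. Undo the conjugation by $\prod_{a\notin T}\ell_a^{\nu_a/2}$ in \eqref{eqn:K}. The result is $\Delta_0+\sum_{a\in T}X_a+U$, where $U-G(k(\tau),k(\tau))$ is independent of $\tau$, and $U$ has at most simple poles along the facets not indexed by $T$. On the edge this operator induces
\[
-h\partial_t^2-p\,\partial_t+\frac{\tau^2+\alpha\tau+\beta}{h},
\]
with real $p,\alpha,\beta\in\Sm[0,l]$ independent of $\tau$.

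By \eqref{eqn:X}, $(\Delta_0+\sum_{a\in T}X_a)\ell_{b_i}=-2$ on $F_{b_i}$. Comparison with \eqref{eqn:h} shows that $p=h'$ at both endpoints. So $p-h'=2h\psi'$ with $\psi$ smooth. After conjugating by $\exp\psi$ and changing $\beta$, we find that $K_T(k(\tau))$ is conjugate to
\[
-\partial_th\,\partial_t+\frac{\tau^2+\alpha\tau+\beta}{h}\qquad\text{on}\qquad t^{\nu_0/2}(l-t)^{\nu_1/2}\,\Sm[0,l].
\]
Since this space is preserved, the numerator equals $(h'\nu_i/2)^2$ at the corresponding endpoint.

Multiplying functions by $h^{1/4}$ and passing to the variable $y$ gives $-\partial_y^2+V_\tau$, where
\[
V_\tau=\frac{\tau^2+\alpha\tau+\beta}{h}+\frac{\partial_y^2h^{1/4}}{h^{1/4}}
=\frac{\nu_0^2-\frac14}{y^2}+\frac{\nu_1^2-\frac14}{(L-y)^2}+O(1)
\]
for fixed $\tau$. The Friedrichs extension has form domain $H^1_0(0,L)$, and its operator domain contains the transformed function space. By Lemma \ref{lem:split} it has the same eigenvalues as $K_T(k(\tau))$. Since $\nu_i>1$, the endpoints are in the limit point case and the eigenvalues are simple. They are analytic because the forms are analytic in $\tau$ on a fixed domain \cite[Chapter VII]{Kato}.

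Up to a bounded function, $V_\tau$ is the P\"oschl--Teller potential
\[
\Big(\frac{\pi}{2L}\Big)^2\left(\frac{\nu_0^2-\frac14}{\sin^2(\pi y/2L)}+\frac{\nu_1^2-\frac14}{\cos^2(\pi y/2L)}\right),
\]
whose eigenvalues are $(\pi/L)^2(j+\gamma)^2$. The min-max principle gives (1).

As $\tau\to\infty$ we have $V_\tau=\tau^2h^{-1}(1+O(\tau^{-1}))$ uniformly on $(0,L)$, and $h^{-1}$ tends to infinity at the endpoints. Dirichlet--Neumann bracketing gives the Weyl law
\[
\cI(c)=\frac1\pi\int_0^L\big(1-c^2/h\big)_+^{1/2}\,dy.
\]
Integrating in $c$ yields $\frac14\int_0^L\sqrt h\,dy=l/4$.
\end{proof}

We call the functions $\lambda_j(\cdot)$ the \emph{branches} of the edge.

\begin{lemma}\label{lem:share}
Consider two edges as in Lemma \ref{lem:scalar}, possibly of different orbifolds, for which $\gamma$ has the same slope. If they have infinitely many branches in common, then $l=l'$.
\end{lemma}

\begin{proof}
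Suppose $\lambda_j\equiv\lambda'_{j'}$ along a sequence with $j,j'\to\infty$. Subtracting the asymptotics (1) at two values of $\tau$ gives $L=L'$, and then $j'/j\to1$.

Suppose $\cI(c)>b>\cI'(c)$ for some $b,c>0$, and put $R=j/b$. Far along the sequence, (2) gives $\lambda_j(cR)\leq R^2<\lambda'_{j'}(cR)$, which is a contradiction. By symmetry $\cI=\cI'$, and so $l=l'$.
\end{proof}

For general $q_a$ the operator $K_T$ is a system, which need not be self-adjoint. We only need an upper bound for the number of its eigenvalues in a short window.

\begin{lemma}\label{lem:window}
Fix $\tau>\tau_0$, with the $q_a$ arbitrary. The number of eigenvalues of $K_T(k(\tau))$ in the disc $|\lambda-R^2|\leq3R$, counted with multiplicity, stays bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
Near the edge use the coordinates $(\ell_a)_{a\in T}$ and $z\in[0,1]$. Here $z$ is $\ell_{b_0}/(\ell_{b_0}+\ell_{b_1})$ followed by a diffeomorphism of $[0,1]$, chosen so that $z=\sin^2(\pi y/2L)$ on the edge. Put $w=z(1-z)$. Then
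\[
\Sm(P)/\fI_T=\bigoplus_{0\leq\alpha_a<q_a}\Sm[0,1]\,\ell^\alpha.
\]

The coefficients $H(dz,dz)$, $H(dz,d\ell_a)$ and $H(d\ell_a,d\ell_b)$ are divisible by $w$, $w\ell_a$ and $\ell_a$ respectively. On the edge $H(dz,dz)=(\pi/L)^2w$. Also, on $F_{b_i}$ we have
\[
(K_{\ep(T)}-W)\ell_{b_i}=-2(1+\nu_i),\qquad H(d\ell_{b_i},d\ell_{b_i})/\ell_{b_i}=2.
\]
So along the edge, the terms of $K_{\ep(T)}$ in $\partial_z^2$ and $\partial_z$ agree, up to a smooth multiple of $w\partial_z$, with the Jacobi operator
\[
J=-(\pi/L)^2\Big(w\partial_z^2+\big((1+\nu_0)(1-z)-(1+\nu_1)z\big)\partial_z\Big).
\]
Write $K_T=D+B$, where $D$ acts by $J$ on each summand. The divisibility properties show that the entry of $B$ from $\ell^\alpha$ to $\ell^\beta$ vanishes if $|\beta|<|\alpha|-1$. Otherwise it is a combination, with smooth coefficients, of
\begin{equation}\label{eqn:entries}
\begin{cases}
1&\text{if }|\beta|=|\alpha|-1,\\
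1,\ w\partial_z&\text{if }|\beta|=|\alpha|,\\
1,\ \partial_z,\ w\partial_z^2&\text{if }|\beta|>|\alpha|.
\end{cases}
\end{equation}

The operator $J$ is self-adjoint for $dm=z^{\nu_0}(1-z)^{\nu_1}dz$. Its eigenfunctions are the Jacobi polynomials, with eigenvalues $\mu_j=(\pi/L)^2j(j+2\gamma)$. Let $\cJ^s$ be the domain of $(1+J)^{s/2}$, for integers $s\geq0$. The $p$th derivatives of the orthonormal Jacobi polynomials are orthogonal for $w^pdm$, with squared norms $(L/\pi)^{2p}\prod_{i<p}(\mu_j-\mu_i)$. Hence the squared norm of $\cJ^s$ is equivalent to
\[
\sum_{p\leq s}\int_0^1|f^{(p)}|^2w^p\,dm.
\]
By the Leibniz rule, multiplication by a smooth function is bounded on $\cJ^s$, and $w\partial_z:\cJ^{s+1}\to\cJ^s$ is bounded. Hardy's inequality
\[
\int|\varphi|^2w^p\,dm\leq C\int\big(|\varphi'|^2w^{p+2}+|\varphi|^2w^{p+1}\big)dm
\]
shows that $\partial_z:\cJ^{s+2}\to\cJ^s$ is bounded. The same then holds for $w\partial_z^2$, by the formula for $J$.

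Take $s=\sum_{a\in T}q_a$ and work in the Hilbert space $\bigoplus_\alpha\cJ^{s-|\alpha|}\ell^\alpha$. There $D$ is self-adjoint, and \eqref{eqn:entries} shows that $B(1+D)^{-1/2}$ is bounded. Put $\zeta=R^2+iMR$ with $R\geq M\geq1$. Then $\|(1+D)^{1/2}(D-\zeta)^{-1}\|=O(1/M)$. Fix $M$ so large that $\|B(D-\zeta)^{-1}\|\leq\frac12$.

The sum of the squared moduli of the eigenvalues of an operator is at most its squared Hilbert--Schmidt norm. Summing over the eigenvalues of $K_T$, we obtain
\[
\sum_\lambda\frac1{|\lambda-\zeta|^2}\leq4\|(D-\zeta)^{-1}\|_{HS}^2\leq\frac{C}{R^2}\sum_j\frac1{(\sqrt{\mu_j}-R)^2+M^2}\leq\frac{C'}{R^2}.
\]
Each eigenvalue in the disc contributes at least $(M+3)^{-2}R^{-2}$ to the left side.
\end{proof}

\section{Hearing an admissible toric orbifold}\label{sec:main}

We begin with the facets. The next proposition is a version, allowing parallel facets and arbitrary labels, of the spectral data used in \cite{dgs1,dgs2}.

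\begin{prop}\label{prop:facets}
The equivariant spectrum determines $\Vol(P)$ and the lines normal to the facets. For each such line it determines the sums $\sum\Vol(F_a)$ and $\sum m_a\Vol(F_a)$ over the one or two facets normal to it.
\end{prop}

\begin{proof}
The volume is given by Weyl's law. The operator $K_\ep(0)=\Delta_0$ has the simple eigenvalue $0$, with constant eigenfunction. By \eqref{eqn:K}, \eqref{eqn:X} and the divergence theorem, the linear term in $k$ of the perturbed eigenvalue is
\[
-\frac1{2\Vol(P)}\sum_a\nu_a\int_P\dv X_a\,dx=\frac1{\Vol(P)}\sum_a\nu_a\frac{\Vol(F_a)}{|u_a|}.
\]
By Theorem \ref{thm:cont}, we therefore hear the function $k\mapsto\sum_a|k\cdot u_a|\Vol(F_a)/|u_a|$ on $\bbR^n$. It fails to be differentiable exactly on the walls, and the jumps of its gradient give the first sums.

The heat kernel of $\orb$ is $O(t^{-n})$ uniformly. On compact subsets of the regular part it equals $(4\pi t)^{-n}(\exp(-\operatorname{dist}^2/4t)+o(1))$; see \cite{dggw}. For $\theta\in\bbR^n$, let $\psi_\theta$ be the operator on $L^2(\orb)$ induced by $e^{i\theta}\in\bbT^n$. Dominated convergence gives
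\[
\lim_{t\to0^+}(4\pi t)^n\Tr\big(\psi_{\sqrt t\,\theta}\exp(-t\Delta)\big)=(2\pi)^n\int_P\exp\big(-H(\theta,\theta)/4\big)\,dx,
\]
so we hear this integral.

Take $\theta=Rv$ with $v$ a primitive normal, and let $R\to\infty$. The function $H(v,v)$ is the squared length of a Killing field, so it is transversally nondegenerate along its zero set. Components of that set of real codimension at least four contribute $O(R^{-4})$. The other components lie over the facets with $v_a=\pm v$, where $H(v,v)=2\ell_a/m_a^2+O(\ell_a^2)$. The integral is thus asymptotic to $2R^{-2}|v|^{-1}\sum m_a\Vol(F_a)$.
\end{proof}

\begin{lemma}\label{lem:labels}
The labels of the toric orbifolds isospectral to $\orb$ are uniformly bounded.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:facets}, all these orbifolds have the same walls. Apply Theorem \ref{thm:faces} with $e=0$ and with $\kappa=k\in\bbZ^n$ off the walls. For a vertex $F_T$, the space $\Sm(P)/\fI_T$ has dimension $\prod_{a\in T}|k\cdot u_a|$. Let $M$ be the sum of these numbers over the vertices of $P$. Then $\cS_\xi(k)$ has total multiplicity at most $M$ for every generic $\xi$.

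Each vertex $F'_T$ of an isospectral orbifold occurs in $\cS'_\xi(k)$ for some generic $\xi$. Hence $\prod_{a\in T}m'_a\leq\prod_{a\in T}|k\cdot u'_a|\leq M$.
\end{proof}

\begin{prop}\label{prop:edge}
In a family of isospectral toric K\"ahler orbifolds with the same labeled normal fan, the length of each saturated edge takes only finitely many values.
\end{prop}

\begin{proof}
Let $F_T$ be the edge and $e$ a vector along it. Choose $k_0\in\bbR^n$ with $k_0\cdot u_a=1$ for $a\in T$. By saturation, $k_0\cdot u_b\in\bbZ$ for all $b\in\cA$. Take $\kappa$ off the walls and close to $k_0$. Then \eqref{eqn:res} holds, with $\sigma_a=q_a=1$ for $a\in T$. Take a generic $\xi$ in the cone spanned by $\{u_a\}_{a\in T}$, and fix $\tau_*>\tau_0$ with $\gamma(\tau_*)\in\bbZ$. All these choices depend only on the labeled fan.

By Theorem \ref{thm:faces}, $\cS(\tau)=\cS_\xi(k(\tau))$ is the same for all members of the family. It contains the values at $\tau$ of the branches of $F_T$ in each member. Apply Lemma \ref{lem:window} to the edges of one fixed member. This gives an integer $N$ such that, for all large $R$, $\cS(\tau_*)$ has total multiplicity less than $N$ in the disc $|\lambda-R^2|\leq3R$.

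Suppose that $N$ members have pairwise different values of $l$, and let $L_1,\dots,L_N$ be the corresponding Riemannian lengths. By Dirichlet's approximation theorem there is a sequence $R\to\infty$ along which the distance from $RL_i/\pi$ to $\bbZ$ tends to zero for every $i$. Since $\gamma(\tau_*)$ is an integer, Lemma \ref{lem:scalar}(1) shows that far along this sequence each of the $N$ edges has a branch with $|\lambda(\tau_*)-R^2|<R$. By Lemma \ref{lem:share}, any two of these edges share only finitely many branches. So for large $R$ the $N$ branches are distinct analytic functions.

Choose a disc centered at $R^2$, of radius between $2R$ and $3R$, whose boundary contains no eigenvalue of any $K_\ep(k(\tau_*))$ of the fixed member. By the first assertion of Theorem \ref{thm:faces}, the total multiplicity of $\cS(\tau)$ in this disc is constant for $\tau$ near $\tau_*$, and hence less than $N$. But for $\tau\neq\tau_*$ close to $\tau_*$, the $N$ branches take $N$ distinct values in the disc. This is a contradiction.
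\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:facets} and Lemma \ref{lem:labels} leave finitely many possibilities for the vectors $u_a$, and hence for the labeled fan. This proves (1). If $n=1$, then (2) follows because we hear $\Vol(P)$.

Let $n\geq2$, and consider the admissible orbifolds with the given spectrum. By (1) and Proposition \ref{prop:edge}, they fall into finitely many classes in each of which the labeled fan and the lengths of all saturated edges are fixed. We claim that the volume of every facet $F_a$ is constant on each class. There are three cases.
\begin{itemize}
\item If no other facet is parallel to $F_a$, its volume is given by Proposition \ref{prop:facets}.
\item If $F_b$ is parallel to $F_a$ and $m_b\neq m_a$, the two sums in Proposition \ref{prop:facets} determine both volumes.
\item If $u_b=-u_a$, all edges of $F_a$ are saturated. Their directions, incidences and lengths are fixed, so $F_a$ is fixed up to translation.
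\end{itemize}
By Minkowski's theorem, a convex polytope is determined up to translation by its facet normals and facet volumes (see \cite{Klain}). Each class therefore contains a single labeled polytope up to translation. The statement about symplectomorphism types follows from \cite{LT}.
\end{proof}

\section{The sides of a Delzant polygon are audible}\label{sec:four}

For toric $4$-manifolds, all the edge operators in Theorem \ref{thm:faces} can be made scalar at once. This turns finiteness into equality.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $M$ and $M'$ be isospectral toric K\"ahler $4$-manifolds with polygons $P$ and $P'$. By Proposition \ref{prop:facets} the polygons have the same normal lines. Let $v_1,\dots,v_r$ be primitive vectors spanning these lines.

Fix $v=v_i$. Let $e$ be a primitive vector orthogonal to $v$, choose $k_0$ with $k_0\cdot v=1$, and take $\kappa$ off the walls near $k_0$ and $\xi=v$. Every side parallel to $e$ has $\sigma_au_a=v$ and $q_a=1$. By Theorem \ref{thm:faces} and Lemma \ref{lem:scalar}, for each large $\tau$ the branches of these sides take the same set of values for $M$ as for $M'$. For each of these sides $\gamma$ has slope $1$, since the Delzant condition gives $|e\cdot u_{b_0}|=|e\cdot u_{b_1}|=1$.

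There are countably many branches. So a branch of $M'$ agrees with a single branch of $M$ at uncountably many $\tau$, and by analyticity the two coincide. Each side of $P'$ parallel to $e$ thus shares infinitely many branches with one of the at most two such sides of $P$. By Lemma \ref{lem:share} it has the same length as that side. The same holds with $P$ and $P'$ exchanged, so the two sets of lengths are equal. The total lengths are also equal, by Proposition \ref{prop:facets}. As there are at most two sides, the lengths agree with multiplicity. This proves the first assertion.

Let $l_i^\pm$ be the lattice length of the side of $P$ with inward normal $\pm v_i$, taken to be zero if there is no such side. Put $\delta_i=l_i^+-l_i^-$. Since the sums $l_i^++l_i^-$ are known, the vector $\delta$ determines $P$ up to translation. We have shown that $\delta'_i=\pm\delta_i$. Both polygons close up, so
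\[
\sum_i\delta_iv_i=\sum_i\delta'_iv_i=0.
\]
Thus $\delta'_1$ and $\delta'_2$ are determined by the other $\delta'_i$, which leaves at most $2^{r-2}$ polygons. If $r=2$ we are done.

Let $r\geq3$, and suppose $P'$ is not a translate of $P$ or $-P$. Then $I=\{i:\delta'_i\neq\delta_i\}$ is a proper nonempty subset of $\{1,\dots,r\}$, and
\begin{equation}\label{eqn:bad}
\sum_{i\in I}\delta_iv_i=0.
\end{equation}
It remains to check that \eqref{eqn:bad} is a nontrivial linear condition on the polygons with the normal fan of $P$. Choose three indices, not all in $I$ and not all outside $I$. The corresponding $v_i$ satisfy a linear relation with three nonzero coefficients. Adding a small multiple of this relation to $\delta$, by changing the length of one side in each of the three directions, gives a polygon with the same fan. It changes the left side of \eqref{eqn:bad} by a nonzero multiple of one of the $v_i$. Hence each of the finitely many conditions \eqref{eqn:bad} defines a proper linear subspace of the space of side lengths.
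\end{proof}

\end{document}
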